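\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tn}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Stability of Spherically Symmetric
Navier-Stokes Flows with Density-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zhang and Fang on a
viscous, self-gravitating ball of gas which has no solid core and is
confined by an external pressure. Small spherically symmetric perturbations
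of the stationary state generate a unique global weak solution. It remains
uniformly bounded and converges to the stationary state, exponentially fast
if the forces do. We write the system as one damped wave equation, estimate
its linearization with two multipliers, and apply the contraction principle
on the whole time axis. The original restriction on the ratio of the
viscosity coefficients turns out to be unnecessary.\\
\textbf{Keywords:} Compressible Navier-Stokes equations; free boundary;
self-gravitation; linearization; contraction principle; stabilization rate
\end{abstract}

\section{Introduction.}
A viscous barotropic gas in $\mathbb{R}^n$, $n\geq2$, is governed by
$$
\left\{\begin{array}{l}
\partial_\tau\rho+\mathrm{div}(\rho\vec u)=0,\\
\partial_\tau(\rho\vec u)+\mathrm{div}(\rho\vec u\otimes\vec u)+\nabla P
=\mathrm{div}(\mu(\nabla\vec u+\nabla\vec u^\top))
+\nabla(\lambda\,\mathrm{div}\,\vec u)-\rho\vec f.
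\end{array}\right.
$$
We take $P=A\rho^\gamma$ with $A>0$, $\gamma>1$, and $\mu=c_1\rho^\theta$,
$\lambda=c_2\rho^\theta$. The gas fills a ball, moves radially, and is
subject to a pressure $P_\Gamma$ on its free surface. Let $r(x,t)$ be the
radius of the sphere which encloses the mass $x\in[0,M]$, let $u$ be its
velocity, and put
$$
\sigma=(\lambda+2\mu)\rho(r^{n-1}u)_x-P+P_\Gamma.
$$
In these Lagrangian coordinates the problem reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t=-\rho^2(r^{n-1}u)_x,\qquad r^n=n\int_0^x\rho^{-1}(s,t)\,ds,\\[2pt]
u_t=r^{n-1}\sigma_x-2(n-1)r^{n-2}u\mu_x-f(x,r,t),
\end{array}\right.
\end{equation}
\begin{equation}\label{ini}
(\rho,u,r)|_{t=0}=(\rho_0,u_0,r_0),\qquad r_0^n=n\int_0^x\rho_0^{-1}ds,
\end{equation}
\begin{equation}\label{bc}
u|_{x=0}=0,\qquad \Big\{\sigma-2(n-1)\mu\frac ur\Big\}\Big|_{x=M}=0.
\end{equation}

The forces are $P_\Gamma=P_\infty+\Delta P(t)$ and
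$f=Gxr^{1-n}+\Delta f(x,r,t)$. Here $P_\infty$ and $G$ are positive
constants, $\Delta P$ and $\Delta f$ are $C^1$ functions, and
\begin{equation}\label{force}
|\Delta f|\leq f_1(t),\qquad |\partial_r\Delta f|,\ |\partial_t\Delta f|\leq f_2(t).
\end{equation}
For $a\geq0$, let $\Theta_a$ be the largest of the six numbers
$$
\|e^{at}g\|_{L^2(0,\infty)}\ \ \big(g=f_1,f_2,\Delta P,(\Delta P)'\big),
\qquad \|e^{at}g\|_{L^\infty(0,\infty)}\ \ (g=f_1,\Delta P).
$$
The stationary problem is
\begin{equation}\label{stat}
A\rho_\infty^\gamma(x)=P_\infty+\int_x^M\frac{Gs}{r_\infty^{2n-2}(s)}\,ds,
\qquad r_\infty^n(x)=n\int_0^x\rho_\infty^{-1}ds.
\end{equation}
With $\alpha=\frac32-n$, the distance to its solution is measured by
\begin{align*}
B[\rho,u,r]=\int_0^M\Big[&(\rho-\rho_\infty)^2
+r^{2n-2+\alpha}(\rho-\rho_\infty)_x^2+\frac{u^2}{r^2}\\
&+r^{2n-2}u_x^2+r^{2n-2+\alpha}\big(\rho^{1+\theta}(r^{n-1}u)_x\big)_x^2\Big]dx.
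\end{align*}

Zhang and Fang \cite{ZF} proved that the stationary state is asymptotically
stable in this distance. The difficulty lies at the center, where $\rho$ and
$u/r$ have to be controlled pointwise. Their proof treats (\ref{stat}) by
Schauder's theorem, a variational analysis and shooting. It then derives a
chain of nonlinear energy estimates, in which the weight $r^\alpha$ is
reached by induction on the exponent. Solutions are obtained from a
difference scheme, for which the estimates are needed again in discrete
form. Uniqueness, convergence and the rate require further estimates.

Our proof rests on one energy estimate, for a linear equation whose
coefficients do not depend on time (Lemma \ref{L-weak}). There are three
key points.
\begin{itemize}
\item In the variable $y=r_\infty(x)$, the displacement $r-r_\infty$ solves
one equation in divergence form. After linearization, pressure and gravity
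together have the same form as the viscous term, so one identity shows that
both are positive.
\item With the singular weight, both terms reduce to the gradient of the
divergence, up to errors which the unweighted energy controls. Hence the
weight $r^\alpha$ is reached in a single step.
\item The singular nonlinear term has the form $g/y$, where $g$ vanishes at
the center. Hardy's inequality therefore controls it, and all nonlinear
terms are estimated by the chain rule.
\end{itemize}
A contraction on $0\leq t<\infty$ then produces the solution in a space whose
norm already contains the uniform bounds and the decay.

Let us indicate the related works and the ideas taken from them. The weight
$r^\alpha$, its use in the time-differentiated equation, the fixed point map
of Section \ref{S2} and the completion of squares in Lemma \ref{L-forms}
come from \cite{ZF}. Zlotnik-Ducomet \cite{ZD} had studied static stability
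and Lyapunov functionals in the presence of a solid core; for the energy of
the equilibrium see also Str\"ohmer-Zajaczkowski \cite{SZ}. The equilibrium
radius as a coordinate, the unknowns $r_y$ and $r/y$, and the relaxation of
the density gradient along particle paths are used by Luo-Xin-Zeng
\cite{LXZ1,LXZ2} for stars bounded by vacuum. In that setting they also
dispense with restrictions on the ratio of the viscosities. Cheng-Lin-Wang
\cite{CLW} write the linearized vacuum problem as a damped second order
equation. These three papers prove stability through hierarchies of
nonlinear weighted estimates, and they do not cover the present problem, for
which we know of no proof other than \cite{ZF}. Our second multiplier is a
Lagrangian version of Haspot's effective velocity \cite{Ha}, which goes back
to the effective viscous flux of Hoff \cite{Ho}. Stability by linearization
is classical in viscoelasticity \cite{PF}, and so is the device of
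contracting in a weak norm on a ball of a strong norm \cite{Ka}.

Our assumptions on the constants are the following.
\begin{description}
\item[(A1)] $\gamma>\frac{2n-2}{n}$, or $\gamma=\frac{2n-2}{n}$ and
$Gn^{\frac{2-n}{n}}M^{\frac2n}<2A$;
\item[(A2)] $c_1>0$, $2c_1+nc_2>0$ and $\theta\in\mathbb{R}$.
\end{description}
The notion of solution is that of \cite{ZF}, with the boundary integral of
$P_\Gamma$ included in $\sigma$.

\begin{defn}\label{def}
We call $(\rho,u,r)$ a global weak solution of (\ref{sys})--(\ref{bc}) if,
for every $T>0$,
\begin{gather*}
\rho,u\in L^\infty([0,M]\times[0,T])\cap C^1([0,T];L^2),\qquad
r\in C^1([0,T];L^\infty),\\
(r^{n-2}u)_x,\ (r^{n-1})_x\in L^\infty(0,T;L^{n-\frac12}),\\
(r^{n-1}u)_x\in L^\infty([0,M]\times[0,T])\cap C^{\frac12}([0,T];L^2),
\end{gather*}
if the first line of (\ref{sys}), $r_t=u$ and
$(\rho,r)|_{t=0}=(\rho_0,r_0)$ hold a.e., and if
\begin{equation}\label{weak}
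\int_0^\infty\!\!\int_0^M\!\big[u\psi_t-\sigma(r^{n-1}\psi)_x
+2(n-1)\mu(r^{n-2}u\psi)_x-f\psi\big]dxdt=-\int_0^M\!u_0\psi|_{t=0}\,dx
\end{equation}
for all $\psi\in C_0^\infty((0,M]\times[0,\infty))$.
\end{defn}

The letters $C$ and $c$ stand for positive constants which depend only on
$n$, $\gamma$, $\theta$, $A$, $G$, $M$, $P_\infty$, $c_1$, $c_2$. We write
$g\simeq h$ for $cg\leq h\leq Cg$. Let $\underline\rho=\min\rho_\infty$ and
$\bar\rho=\max\rho_\infty$.

\begin{thm}\label{T1}
Assume (A1), (A2) and (\ref{force}). There is $\epsilon_0>0$ with the
following property. Let $0<\epsilon\leq\epsilon_0$, let
\begin{equation}\label{small}
\Theta_0\leq\epsilon,\qquad
\|\rho_0-\rho_\infty\|_{L^\infty}^2+B[\rho_0,u_0,r_0]\leq\epsilon^2,
\end{equation}
and let the initial data satisfy (\ref{bc}) at $t=0$. Then
(\ref{sys})--(\ref{bc}) has exactly one global weak solution. For all
$t\geq0$ and $x\in[0,M]$,
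\begin{equation}\label{b1}
\tfrac12\underline\rho\leq\rho\leq\tfrac32\bar\rho,\qquad
C^{-1}x\leq r^n\leq Cx,\qquad B[\rho,u,r]\leq C\epsilon^2,
\end{equation}
\begin{equation}\label{b2}
\Big\|\frac ur\Big\|_{L^\infty}\leq C\|(r^{n-1}u)_x\|_{L^\infty}\leq C\epsilon.
\end{equation}
Moreover, as $t\to\infty$,
\begin{equation}\label{l1}
\int_0^Mx^{\frac{2n-2+\alpha}{n}}
\big\{u_x^2+(\rho^\theta-\rho_\infty^\theta)_x^2\big\}dx\to0,
\end{equation}
\begin{equation}\label{l2}
\|u\|_{L^\infty}+\|\rho-\rho_\infty\|_{L^\infty}+\|r-r_\infty\|_{L^\infty}\to0.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{ZF}. There it is also assumed that
$\theta\geq0$ and that $\lambda/\mu$ lies in a certain bounded interval.
The functions $f_1$ and $\Delta P$ are taken small in $L^1\cap L^\infty$,
which implies smallness in $L^2\cap L^\infty$.
\end{rem}

\begin{rem}
The compatibility of the data with (\ref{bc}) is left implicit in the
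statement in \cite{ZF}; its discrete form is imposed in the difference
scheme. It is no loss of generality, since without it there is no solution
in the sense of Definition \ref{def} (Proposition \ref{P-comp}).
\end{rem}

The other two theorems of \cite{ZF} follow as well, the first of them
without the factor $e^{Ct}$ which it has there.

\begin{thm}\label{T2}
Let $(\rho,u,r)$ and $(\tilde\rho,\tilde u,\tilde r)$ be two solutions given
by Theorem \ref{T1}, with the same $\Delta P$ and $\Delta f$. Then
$$
Z(t)=\int_0^M\big[(u-\tilde u)^2+(\rho-\tilde\rho)^2
+x^{-\frac2n}(r-\tilde r)^2\big]dx
$$
satisfies $Z(t)\leq CZ(0)$ for all $t\geq0$.
\end{thm}

\begin{thm}\label{T3}
In Theorem \ref{T1}, suppose in addition that
$f_1+f_2+|\Delta P|+|(\Delta P)'|\leq L_0e^{-a_0t}$ for some $L_0,a_0>0$.
Then there is $a>0$ such that, for all $t\geq0$,
$$
B[\rho,u,r]+\int_0^Mr^\alpha u_t^2dx+
\Big\|\Big(\frac ur,(r^{n-1}u)_x,\rho-\rho_\infty,r-r_\infty\Big)\Big\|_{L^\infty}
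\leq Ce^{-at}.
$$
\end{thm}

Section \ref{S2} solves the stationary problem. Section \ref{S3} derives the
equation for the displacement and the linear estimates. Section \ref{S4}
constructs the solution. Sections \ref{S5}, \ref{S6} and \ref{S7} deduce
uniqueness, convergence and the rate.

\section{The stationary problem}\label{S2}
Existence and uniqueness are obtained together, by using Thompson's metric
\cite{Th}.

\begin{prop}
Under (A1), the problem (\ref{stat}) has exactly one positive solution
$\rho_\infty\in C([0,M])$.
\end{prop}
\begin{proof}
In terms of $g=A\rho_\infty^\gamma$, the problem is
$g=I(g):=P_\infty+J(g)$, where
$$
J(g)(x)=\int_x^MGs\Big(n\int_0^s(A/g)^{\frac1\gamma}\Big)^{\frac{2-2n}{n}}ds.
$$
The map $J$ preserves order and is homogeneous of degree
$\frac{2n-2}{n\gamma}\leq1$. For a constant $L>0$,
$$
J(L)\leq\tfrac12Gn^{\frac{2-n}{n}}M^{\frac2n}(L/A)^{\frac{2n-2}{n\gamma}}.
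$$
By (A1), $I$ therefore maps $\{g\in C([0,M]):P_\infty\leq g\leq L\}$ into
itself for every large $L$. This set is complete for the distance
$d=\|\ln(g/\tilde g)\|_{L^\infty}$. Put $\nu=1-P_\infty/L$. Then
$J(g)\geq e^{-d}J(\tilde g)$ and $J(\tilde g)\leq\nu I(\tilde g)$, so the
convexity of the exponential gives
$$
I(g)/I(\tilde g)\geq1-\nu+\nu e^{-d}\geq e^{-\nu d}.
$$
Exchanging $g$ and $\tilde g$, we see that $I$ contracts distances by the
factor $\nu<1$. It has one fixed point in the set, and every positive
continuous solution lies in the set when $L$ is large.
\end{proof}

From now on the space variable is $y=r_\infty(x)\in[0,l]$, where
$l=r_\infty(M)$. Thus $dx=\rho_\infty y^{n-1}dy$ and $x\simeq y^n$. By
(\ref{stat}), this change of variable is smooth for $x>0$, and
$\Pi=A\rho_\infty^\gamma-P_\infty$ satisfies
\begin{equation}\label{Pi}
\Pi\geq0,\qquad\Pi(l)=0,\qquad\Pi_y=-\rho_\infty Gxy^{1-n}.
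\end{equation}
In particular, $\Pi$ and $\rho_\infty$ belong to $C^1([0,l])$.

\section{\textit{A priori} estimates}\label{S3}
Integrals without limits are taken over $(0,l)$ with respect to $y$. Let
$$
\|g\|^2=\int g^2y^{\frac12},\qquad \|g\|_*^2=\int g^2y^{n-1}\leq C\|g\|^2,
\qquad|g|_\infty=\|g\|_{L^\infty(0,l)},
$$
and $H=\{g:\|g\|<\infty\}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{holder}
|g(y)-g(y')|\leq\sqrt2\,|y-y'|^{\frac14}\|g_y\|.
\end{equation}
So $X=\{g:g_y\in H\}$, with $\|g\|_X=|g|_\infty+\|g_y\|$, is an algebra of
continuous functions on $[0,l]$. Its subspace $E=\{\phi\in X:\phi(0)=0\}$ is
a Hilbert space with norm $\|\phi_y\|$. Approximating $\phi_y$ in $H$, we
see that smooth functions vanishing near $0$ are dense in $E$. For this
reason the integrations by parts below produce no term at $y=0$. We also
write
$$
\nabla\phi=\Big(\phi_y,\frac\phi y\Big),\qquad
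D\phi=\phi_y+(n-1)\frac\phi y,\qquad
\cM g(y)=y^{-n}\int_0^yg(s)s^{n-1}ds.
$$

\begin{lem}
For $g\in X$, $\phi\in E$ and $\kappa>0$,
\begin{gather}
|g|_\infty\leq\kappa\|g_y\|+C_\kappa\|g\|_*,\label{interp}\\
\|\phi/y\|\leq4\|\phi_y\|,\qquad
\int D\phi\,(y^{\frac12}\phi)_y\geq\|\phi_y\|^2,\label{hardy}\\
\|\cM g\|_X\leq\|g\|_X,\qquad\|\nabla\phi\|_X\leq C\|D\phi\|_X.\label{mean}
\end{gather}
\end{lem}
\begin{proof}
Every subinterval of length $h$ contains a point where
$g^2\leq nh^{-n}\|g\|_*^2$. So (\ref{holder}) gives (\ref{interp}). Next,
$$
\int y^{-\frac12}\phi\phi_y=\tfrac12l^{-\frac12}\phi(l)^2+\tfrac14\|\phi/y\|^2.
$$
The left side is thus nonnegative, and it is at most
$\|\phi/y\|\|\phi_y\|$. Both parts of (\ref{hardy}) follow, because
$$
\int D\phi\,(y^{\frac12}\phi)_y=\|\phi_y\|^2
+(n-\tfrac12)\int y^{-\frac12}\phi\phi_y+\tfrac{n-1}2\|\phi/y\|^2.
$$
Finally, $\cM g(y)=\int_0^1g(sy)s^{n-1}ds$ and
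$\|g(s\,\cdot)\|_X\leq\|g\|_X$ for $0<s\leq1$. Since $\phi/y=\cM D\phi$,
this proves (\ref{mean}).
\end{proof}

Our unknown is the displacement $\eta=r-y$. Put $p=r_y$, $q=r/y$ and
$$
U=(\nabla\eta,\nabla\eta_t)=(p-1,\,q-1,\,p_t,\,q_t).
$$
At $t=0$ these are $\eta_0=r_0-y$ and $U_0=(\nabla\eta_0,\nabla u_0)$. The
first line of (\ref{sys}) and $r_t=u$ amount to
\begin{equation}\label{to}
u=\eta_t,\qquad\rho=\frac{\rho_\infty}{pq^{n-1}},\qquad
w:=\rho(r^{n-1}u)_x=\frac{p_t}p+(n-1)\frac{q_t}q.
\end{equation}
Conversely, let $v=\rho_\infty/\rho$. Integrating $(r^n)_x$ and
$(r^{n-1}u)_x$ from the center, we get
\begin{equation}\label{from}
q^n=n\cM v,\quad p=vq^{1-n},\quad q_t=q^{1-n}\cM(vw),\quad
p_t=p\Big(w-(n-1)\frac{q_t}q\Big).
\end{equation}
We use (\ref{from}) only when $\rho$, $\rho^{-1}$, $w$ are bounded and either
$u$ is bounded or $u/r\in L^2(0,M)$. Then $r^{n-1}u$ is Lipschitz in $x$ and
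does vanish at $x=0$.

\begin{lem}\label{L-B}
At a fixed time, let
$\mathcal{B}=\|\rho-\rho_\infty\|_{L^\infty}^2+B[\rho,u,r]$. If one of
$\mathcal{B}$ and $\|U\|_X$ is sufficiently small, then
$\mathcal{B}\simeq\|U\|_X^2$.
\end{lem}
\begin{proof}
In either case $\rho,p,q\simeq1$ and $r\simeq y$. We have
$r^{n-1}|g_x|\simeq|g_y|$ and, since $\alpha+n-1=\frac12$,
\begin{equation}\label{weights}
\int_0^Mg^2dx\simeq\|g\|_*^2,\quad\int_0^Mr^\alpha g^2dx\simeq\|g\|^2,\quad
\int_0^Mr^{2n-2+\alpha}g_x^2dx\simeq\|g_y\|^2.
\end{equation}
Let $W=(\rho-\rho_\infty,\rho^\theta w)$. Using $|w|\leq C|\nabla u|$ and
(\ref{interp}), we find $\mathcal{B}\simeq\|W\|_X^2+\|\nabla u\|_*^2$. The
formulas (\ref{to}) and (\ref{from}) express each of $U$ and $W$ in terms of
the other and of $\rho_\infty\in X$, by means of $\cM$ and smooth functions.
Both maps send $0$ to $0$. By (\ref{mean}) and the chain rule, both are
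Lipschitz near $0$ in $X$. Hence $\|W\|_X\simeq\|U\|_X$, and the lemma
follows.
\end{proof}

We turn to the momentum equation. Define the $C^1$ functions
$$
k_1=(\lambda+2\mu)(\rho_\infty),\quad m_1=2(n-1)\mu(\rho_\infty),\quad
k_0=\gamma A\rho_\infty^\gamma,\quad m_0=2(n-1)\Pi.
$$
We have $k_1-\frac{m_1}n=(c_2+\frac2nc_1)\rho_\infty^\theta$ and
$k_0-\frac{m_0}n=\gamma P_\infty+(\gamma-\frac{2n-2}n)\Pi$. So (A1), (A2)
and (\ref{Pi}) give
\begin{equation}\label{pos}
m_j\geq0,\qquad k_j-\frac{m_j}n\geq c\qquad(j=0,1).
\end{equation}
We define operators $\Lambda_j$, whose values are pairs of functions, and a
pairing by
$$
\Lambda_j\phi=\Big(k_jD\phi-m_j\frac\phi y,\ -m_j\Big(\phi_y-\frac\phi y\Big)\Big),
\qquad\langle(F,K),\Psi\rangle=\int\Big(F\Psi_y+K\frac\Psi y\Big).
$$
The test functions $\Psi$ lie in $y^{\frac12}E$, which contains $y^{n-1}E$.
For a pair $N$ and $\psi\in E$, we have
$|\langle N,y^{\frac12}\psi\rangle|\leq C\|N\|\|\psi_y\|$ and
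$|\langle N,y^{n-1}\psi\rangle|\leq C\|N\|_*\|\nabla\psi\|_*$.

\begin{lem}\label{L-eq}
Let $p,q>0$, and let $U$, $p^{-1}$, $q^{-1}$ be bounded on bounded time
intervals. Then (\ref{weak}) holds if and only if $\eta_t(0)=u_0$ and
\begin{equation}\label{lin}
\frac d{dt}\int\rho_\infty\eta_t\Psi
+\langle\Lambda_1\eta_t+\Lambda_0\eta+N,\Psi\rangle=0
\qquad\text{for all }\Psi\in y^{\frac12}E,
\end{equation}
where $N=N[\eta]$ has the form
\begin{equation}\label{N}
N[\eta]=Q+\Delta P\,R+\big(0,\ y\rho_\infty\Delta f(x,y+\eta,t)\big),
\qquad Q=Q_0+Q_1\nabla\eta_t.
\end{equation}
The vectors $Q_0$, $R$ and the matrix $Q_1$ are smooth functions of
$(\rho_\infty,p,q)\in(0,\infty)^3$, with $Q_0=O(|\nabla\eta|^2)$ and
$Q_1=O(|\nabla\eta|)$. The second components of $Q$ and $R$ vanish wherever
$p=q$ and $p_t=q_t$. The condition (\ref{bc}) at $x=M$ means that the first
component of $\Lambda_1\eta_t+\Lambda_0\eta+N[\eta]$ vanishes at $y=l$.
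\end{lem}
\begin{proof}
Put $\Psi=y^{n-1}\psi$ in (\ref{weak}). Then $r^{n-1}\psi=q^{n-1}\Psi$ and
$r^{n-2}u\psi=q^{n-2}q_t\Psi$. By (\ref{Pi}), the gravitational term is
$$
\int_0^MGxr^{1-n}\psi\,dx=-\int\Pi_yq^{1-n}\Psi=\int\Pi\,(q^{1-n}\Psi)_y.
$$
By the product rule and density, (\ref{weak}) is thus equivalent to
$\eta_t(0)=u_0$ and
$\frac d{dt}\int\rho_\infty\eta_t\Psi+\langle(F,K),\Psi\rangle=0$, where
\begin{align*}
F&=q^{n-1}\sigma-2(n-1)q^{n-2}q_t\,\mu+q^{1-n}\Pi,\\
K&=y\big\{(q^{n-1})_y\,\sigma-2(n-1)(q^{n-2}q_t)_y\,\mu+(q^{1-n})_y\,\Pi
+\rho_\infty\Delta f\big\}.
\end{align*}
At $y=l$ we have $F=q^{n-1}(\sigma-2(n-1)\mu u/r)$, which gives the last
assertion.

Now use (\ref{to}), $yq_y=p-q$ and $yq_{ty}=p_t-q_t$. The coefficient of
$\Delta P$ in $(F,K)$ is $R=(q^{n-1},(n-1)q^{n-2}(p-q))$. It remains to
consider $\Delta P=\Delta f=0$. Then $(F,K)$ is a smooth function of
$(\rho_\infty,U)$, it is affine in $\nabla\eta_t$, and $K=0$ when $p=q$ and
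$p_t=q_t$. Up to terms of order $|U|^2$,
$$
\sigma=-\Pi+k_1D\eta_t+k_0D\eta,\qquad q^{\pm(n-1)}=1\pm(n-1)\frac\eta y,
$$
and therefore
$$
F=k_1D\eta_t+k_0D\eta-m_1\frac{\eta_t}y-m_0\frac\eta y,\qquad
K=-m_1(p_t-q_t)-m_0(p-q).
$$
This pair is $\Lambda_1\eta_t+\Lambda_0\eta$, and $Q$ is the Taylor
remainder.
\end{proof}

In the rest of this section, (\ref{lin}) is a linear equation with a given
pair $N=(N_F,N_K)$.

\begin{lem}\label{L-forms}
Let $j=0,1$ and $\phi,\psi\in E$. The form
$b_j(\phi,\psi)=\langle\Lambda_j\phi,y^{n-1}\psi\rangle$ is symmetric, and
$b_j(\phi,\phi)\simeq\|\nabla\phi\|_*^2$. Moreover,
\begin{equation}\label{princ}
\Big|\langle\Lambda_j\phi,y^{\frac12}\psi\rangle
-\int D(k_j\phi)\,(y^{\frac12}\psi)_y\Big|\leq C|\phi|_\infty\|\psi_y\|.
\end{equation}
\end{lem}
\begin{proof}
From the definitions,
\begin{equation}\label{form}
\langle\Lambda_j\phi,\Psi\rangle=\int\big[k_jD\phi\,\Psi_y-m_j(\phi\Psi/y)_y\big].
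\end{equation}
As $(y^{n-1}\psi)_y=y^{n-1}D\psi$, the form $b_j$ is symmetric. The identity
$ny^{1-n}(y^{n-2}\phi^2)_y=(D\phi)^2-(\phi_y-\phi/y)^2$ and (\ref{pos}) give
$$
b_j(\phi,\phi)=\int\Big[\Big(k_j-\frac{m_j}n\Big)(D\phi)^2
+\frac{m_j}n\Big(\phi_y-\frac\phi y\Big)^2\Big]y^{n-1}\geq c\|D\phi\|_*^2.
$$
This proves the equivalence, since
$$
\|D\phi\|_*^2=\|\phi_y\|_*^2+(n-1)\|\phi/y\|_*^2+(n-1)l^{n-2}\phi(l)^2.
$$
If we integrate the last term of (\ref{form}) by parts, the difference in
(\ref{princ}) becomes
$$
-\int k_j'\phi\,(y^{\frac12}\psi)_y+\int m_j'\phi\psi y^{-\frac12}
-l^{-\frac12}(m_j\phi\psi)(l).
$$
Now apply (\ref{holder}) and (\ref{hardy}).
\end{proof}

To solve (\ref{lin}) we use the following theorem of J.-L. Lions
\cite[Theorem 10.9]{Br}. \emph{Let $\mathcal V\subset\mathcal H$ be
separable Hilbert spaces, with dense and continuous inclusion, and identify
$\mathcal H$ with its dual. Let $b$ be a bounded bilinear form on
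$\mathcal V$ with
$b(\xi,\xi)\geq c\|\xi\|_{\mathcal V}^2-C\|\xi\|_{\mathcal H}^2$. For
$T<\infty$, $g\in L^2(0,T;\mathcal V')$ and $\xi_0\in\mathcal H$, the problem
$\xi_t+b(\xi,\cdot)=g$, $\xi(0)=\xi_0$ has exactly one solution in
$L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')\subset C([0,T];\mathcal H)$.}

For $a\geq0$ and $0<T\leq\infty$, put
$$
[\eta]_T=\sup_{t<T}e^{at}(\|\eta_t\|+\|\eta_y\|)+\|e^{at}U\|_{L^2(0,T;H)}.
$$
Only the value $a=0$ is needed for Theorems \ref{T1} and \ref{T2}.

\begin{lem}\label{L-weak}
Let $T<\infty$, $\eta_0\in E$, $u_0\in H$ and $N\in L^2(0,T;H)$. Then
(\ref{lin}) has exactly one solution $\eta\in H^1(0,T;E)$ with
$(\eta,\eta_t)(0)=(\eta_0,u_0)$, and $\eta_t\in C([0,T];H)$. There is
$a_*>0$, independent of $T$ and of the data, such that for
$0\leq a\leq a_*$,
\begin{equation}\label{est1}
[\eta]_T\leq C\big(\|\eta_{0y}\|+\|u_0\|+\|e^{at}N\|_{L^2(0,T;H)}\big).
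\end{equation}
\end{lem}
\begin{proof}
\emph{Solvability.} Take $\xi=(\eta,u)$, $\mathcal V=E\times E$ and
$\mathcal H=E\times H$, with the scalar product
$\int\rho_\infty k_1u\psi y^{\frac12}$ on $H$. Multiplication by $k_1$ is an
automorphism of $E$. So (\ref{lin}) together with $\eta_t=u$ is Lions'
problem for $g(\phi,\psi)=-\langle N,y^{\frac12}k_1\psi\rangle$ and
$$
b\big((\eta,u),(\phi,\psi)\big)=-\int u_y\phi_yy^{\frac12}
+\langle\Lambda_1u+\Lambda_0\eta,y^{\frac12}k_1\psi\rangle.
$$
By (\ref{princ}), (\ref{hardy}) and (\ref{interp}),
$$
b(\xi,\xi)\geq\|(k_1u)_y\|^2-C(|u|_\infty+\|\eta_y\|)\|u_y\|
\geq c\|\xi\|_{\mathcal V}^2-C\|\xi\|_{\mathcal H}^2.
$$
This proves the first assertion. The coefficients do not depend on $t$, so
we may mollify in $t$ and compute as if $\eta$ were smooth with values in
$E$. The inequalities below pass to the limit in integrated form.

\emph{First multiplier.} Take $\Psi=y^{n-1}(\eta_t+\kappa\eta)$ and put
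$$
V_1=\int\rho_\infty\big(\tfrac12\eta_t^2+\kappa\eta\eta_t\big)y^{n-1}
+\tfrac12b_0(\eta,\eta)+\tfrac\kappa2b_1(\eta,\eta).
$$
Then
$$
V_1'+b_1(\eta_t,\eta_t)-\kappa\int\rho_\infty\eta_t^2y^{n-1}
+\kappa b_0(\eta,\eta)=-\langle N,\Psi\rangle.
$$
For a small fixed $\kappa>0$, Lemma \ref{L-forms} yields
\begin{equation}\label{V1}
V_1\simeq\|\eta_t\|_*^2+\|\nabla\eta\|_*^2,\qquad
V_1'+c\|U\|_*^2\leq C\|N\|_*^2.
\end{equation}

\emph{Second multiplier.} Take $\Psi=y^{\frac12}z$, where
$z=k_1\eta_t+k_0\eta$, and let $\Xi=|\eta|_\infty+|\eta_t|_\infty+\|N\|$. By
(\ref{princ}), the principal parts of the two terms with $\Lambda_j$ add up
to $\int Dz\,(y^{\frac12}z)_y$. Since $\eta_{tt}=(z_t-k_0\eta_t)/k_1$, we
obtain from (\ref{hardy})
$$
\frac d{dt}\int\frac{\rho_\infty}{k_1}z^2y^{\frac12}+2\|z_y\|^2\leq C\Xi\|z_y\|.
$$
Now $\|z_y-(k_1\eta_{ty}+k_0\eta_y)\|\leq C\Xi$, and
$$
\|k_1\eta_{ty}+k_0\eta_y\|^2=\|k_1\eta_{ty}\|^2+\|k_0\eta_y\|^2
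+\frac d{dt}\int k_0k_1\eta_y^2y^{\frac12}.
$$
Hence $V_2=\int(\rho_\infty k_1^{-1}z^2+k_0k_1\eta_y^2)y^{\frac12}$ satisfies
$V_2'+\|k_1\eta_{ty}\|^2+\|k_0\eta_y\|^2\leq C\Xi^2$. Using (\ref{hardy}) on
the left and (\ref{interp}) on the right, we get
$$
V_2'+c\|U\|^2\leq C\|U\|_*^2+C\|N\|^2.
$$

Let $V$ be the sum of $V_2$ and a large multiple of $V_1$. By (\ref{V1}),
$$
V'+c\|U\|^2\leq C\|N\|^2,\qquad V\simeq\|\eta_t\|^2+\|\eta_y\|^2\leq C\|U\|^2.
$$
Multiply the first inequality by $e^{2at}$ and integrate. For small $a$ the
term $2aV$ is absorbed by $c\|U\|^2$, and (\ref{est1}) follows.
\end{proof}

Since $C$ is independent of $T$, (\ref{est1}) also holds for $T=\infty$.
Decrease $a_*$ so that $2a_*<\min\{1,\min k_0/k_1\}$, and let
$a\in[0,a_*]$. No constant below depends on $a$. For $Y=H$ or $X$, put
$$
\tn{g}{Y}=\|e^{at}g\|_{L^2(0,\infty;Y)}+\|e^{at}g\|_{L^\infty(0,\infty;Y)}.
$$
For $\eta\in H^2_{loc}([0,\infty);E)$ and a pair $N$, define
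\begin{align*}
\|\eta\|_{\cX}&=\tn{U}{X}+\|e^{at}U_t\|_{L^2(0,\infty;H)},\\
\|N\|_{\cY}&=\tn{N_F}{X}+\tn{N_K/y}{H}+\|e^{at}N_t\|_{L^2(0,\infty;H)}.
\end{align*}
When these norms are finite, $U$ and $N$ are continuous in $H$. By weak
compactness, the $L^\infty$ bounds then hold at every $t\geq0$.

\begin{lem}\label{L-strong}
Let $\eta_0,u_0\in E$ and $\omega:=\|U_0\|_X+\|N\|_{\cY}<\infty$. Suppose
that the first component of $\Lambda_1u_0+\Lambda_0\eta_0+N(0)$ vanishes at
$y=l$. Then the solution of (\ref{lin}) satisfies
$\eta_{tt}\in C([0,\infty);H)$ and
$$
\|\eta\|_{\cX}+\tn{\eta_{tt}}{H}\leq C\omega.
$$
\end{lem}
\begin{proof}
For $(F,K)=\Lambda_j\phi$ we have $F_y-K/y=(k_jD\phi)_y-m_j'\phi/y$. So,
with $S=k_1D\eta_t+k_0D\eta$, equation (\ref{lin}) gives
\begin{equation}\label{strong}
\rho_\infty\eta_{tt}=S_y-\frac{m_1'\eta_t+m_0'\eta}y+(N_F)_y-\frac{N_K}y
\end{equation}
in the sense of distributions. Define $\rho_\infty u_1$ to be the right side
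of (\ref{strong}), evaluated on the data at $t=0$. Then
$\|u_1\|\leq C\omega$. Integrating by parts and using the hypothesis at
$y=l$, we find
\begin{equation}\label{zero}
\int\rho_\infty u_1\Psi+\langle\Lambda_1u_0+\Lambda_0\eta_0+N(0),\Psi\rangle=0
\qquad(\Psi\in y^{\frac12}E).
\end{equation}
Let $\zeta$ solve (\ref{lin}) with $N_t$ in place of $N$ and with initial
data $(u_0,u_1)$. Insert $\eta_0+\int_0^t\zeta\,ds$ into the left side of
(\ref{lin}). The result is constant in $t$, and it is zero at $t=0$ by
(\ref{zero}). By uniqueness, $\eta_t=\zeta$. Applying Lemma \ref{L-weak} to
$\eta$ and to $\zeta$, we get $\eta_{tt}\in C([0,\infty);H)$ and
$$
\tn{U}{H}+\tn{\eta_{tt}}{H}+\|e^{at}U_t\|_{L^2(0,\infty;H)}\leq C\omega.
$$
Now (\ref{strong}) bounds $S_y$, so $\tn{S}{X}\leq C\omega$ by
(\ref{interp}). The definition of $S$ is an ordinary differential equation
for $D\eta$. With $\beta=k_0/k_1$, its solution is
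$$
D\eta(t)=e^{-\beta t}D\eta_0+\int_0^te^{-\beta(t-s)}k_1^{-1}S(s)\,ds.
$$
Since $\|e^{-\beta t}\|_X\leq C(1+t)e^{-t\min\beta}\leq Ce^{-2a_*t}$, Young's
convolution inequality gives $\tn{D\eta}{X}\leq C\omega$. The same bound
holds for $D\eta_t=k_1^{-1}S-\beta D\eta$. By (\ref{mean}),
$\tn{U}{X}\leq C\omega$.
\end{proof}

\section{Iteration scheme and global solutions.}\label{S4}
We first estimate the nonlinear term (\ref{N}). A tilde marks the quantities
which belong to a second function $\tilde\eta$.

\begin{lem}
If $\|\eta\|_{\cX}\leq\frac12$, then
\begin{equation}\label{N1}
\|N[\eta]\|_{\cY}\leq C(\|\eta\|_{\cX}^2+\Theta_a).
\end{equation}
If $|U|\leq\delta$ and $|\nabla\tilde\eta|\leq\delta$ for $t<T$, where
$\delta\leq\frac12$, then for $t<T$
\begin{equation}\label{N2}
|N[\eta]-N[\tilde\eta]|\leq C(\delta+|\Delta P|)|U-\tilde U|+Cf_2|\eta-\tilde\eta|,
\end{equation}
and consequently
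\begin{equation}\label{N3}
\|e^{at}(N[\eta]-N[\tilde\eta])\|_{L^2(0,T;H)}
\leq C(\delta+\Theta_a)[\eta-\tilde\eta]_T.
\end{equation}
\end{lem}
\begin{proof}
The function $Q$ vanishes to second order at $U=0$. So the chain rule gives
$$
\|Q\|_X\leq C|U|_\infty\|U\|_X,\qquad\|Q_t\|\leq C|U|_\infty\|U_t\|,\qquad
\|R\|_X+\|R_t\|\leq C.
$$
Since $U(t)$ is continuous on $[0,l]$ and $\eta=\eta_t=0$ at $y=0$, we have
$p=q$ and $p_t=q_t$ there. By Lemma \ref{L-eq}, the second components $Q_K$
and $R_K$ lie in $E$. Hence (\ref{hardy}) gives $\|Q_K/y\|\leq4\|Q\|_X$ and
$\|R_K/y\|\leq C$. The last term of (\ref{N}) is bounded by $Cyf_1$, and its
time derivative by $Cf_2$. This proves (\ref{N1}).

The estimate (\ref{N2}) follows from (\ref{force}) and the identity
$$
Q-\tilde Q=(Q_0-\tilde Q_0)+(Q_1-\tilde Q_1)\nabla\eta_t
+\tilde Q_1(\nabla\eta_t-\nabla\tilde\eta_t).
$$
Note that no bound on $\nabla\tilde\eta_t$ is used. For (\ref{N3}), estimate
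$f_2$ in $L^2(0,T)$ and $e^{at}\|\eta-\tilde\eta\|$ in $L^\infty(0,T)$.
\end{proof}

\begin{prop}\label{P-ex}
There are $C_0,\epsilon_0>0$ with the following property. Let the data be as
in Theorem \ref{T1}, and let $\Theta_a\leq2\epsilon$ for some $a\in[0,a_*]$.
Then (\ref{lin}) with $N=N[\eta]$ has a solution with
$(\eta,\eta_t)(0)=(\eta_0,u_0)$, $\eta_{tt}\in C([0,\infty);H)$ and
\begin{equation}\label{main}
\|\eta\|_{\cX}+\tn{\eta_{tt}}{H}\leq C_0\epsilon.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{L-B}, $\|U_0\|_X\leq C\epsilon$; in particular
$\eta_0,u_0\in E$. Let
$$
\cK=\big\{\eta:\ \|\eta\|_{\cX}\leq C_0\epsilon,\ (\eta,\eta_t)(0)=(\eta_0,u_0)\big\}.
$$
If $C_0$ is large, $\cK$ contains $e^{-t}(\eta_0+t\eta_0+tu_0)$. The set
$\cK$ is complete for the distance $[\eta-\tilde\eta]_\infty$. Indeed, a
limit in this distance keeps the initial values, and it keeps the bound on
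$\|\eta\|_{\cX}$ by weak lower semicontinuity.

For $\eta\in\cK$, let $\Phi\eta$ be the solution of the linear equation
(\ref{lin}) with $N=N[\eta]$ and initial data $(\eta_0,u_0)$. The value
$N[\eta](0)$ is determined by the data, which satisfy (\ref{bc}). By Lemma
\ref{L-eq}, the hypothesis of Lemma \ref{L-strong} at $y=l$ is therefore
fulfilled. Provided $C_0\epsilon\leq\frac12$, that lemma and (\ref{N1}) give
$$
\|\Phi\eta\|_{\cX}+\tn{(\Phi\eta)_{tt}}{H}\leq C(\epsilon+C_0^2\epsilon^2),
$$
while (\ref{est1}) and (\ref{N3}) give
$$
[\Phi\eta-\Phi\tilde\eta]_\infty\leq C(C_0+1)\epsilon\,[\eta-\tilde\eta]_\infty.
$$
Here $C$ does not depend on $C_0$. Fix $C_0\geq2C$, and then take
$\epsilon_0$ small. Then $\Phi$ is a contraction of $\cK$ into itself, and
its fixed point satisfies (\ref{main}).
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{T1}]
Take $a=0$ in Proposition \ref{P-ex}, put $r=y+\eta$, and define $\rho,u$ by
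(\ref{to}). The equations of Definition \ref{def} hold by (\ref{to}) and
Lemma \ref{L-eq}. Since $\|U(t)\|_X\leq C_0\epsilon$, (\ref{to}) and Lemma
\ref{L-B} give (\ref{b1}) and the second inequality in (\ref{b2}). The first
one follows from $u/r=r^{-n}\int_0^x(r^{n-1}u)_x\,ds$.

It remains to check the regularity. By (\ref{main}), $U$ is
$C^{\frac12}$ in time with values in $H\subset L^2(dx)$. It is bounded in
$X$, so by (\ref{interp}) it is also continuous in time with values in
$C([0,l])$. The quantities
$$
\rho,\qquad\rho_t=-\rho w,\qquad r_t=u=yq_t,\qquad(r^{n-1}u)_x=w/\rho
$$
are Lipschitz functions of $U$, and so they have both properties. We also
have $u_t=\eta_{tt}\in C([0,\infty);H)$. Finally, $(r^{n-1})_x$ and
$(r^{n-2}u)_x$ are bounded by $C/y\leq Cx^{-\frac1n}$, which lies in
$L^{n-\frac12}(0,M)$.
\end{proof}

\section{Uniqueness.}\label{S5}
In this section and the next one, $a=0$. Let
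$(\tilde\rho,\tilde u,\tilde r)$ be any weak solution whose data satisfy
(\ref{small}). On a bounded time interval, $\tilde w$ is bounded and
$\tilde\rho=\rho_0\exp(-\int_0^t\tilde w\,ds)$, so $\tilde\rho$ is bounded
away from zero. By (\ref{from}), $\tilde U$, $\tilde p^{-1}$ and
$\tilde q^{-1}$ are bounded there. Hence $\tilde\eta\in H^1(0,T;E)$ for every
$T<\infty$, and $\nabla\tilde\eta$ is continuous in time with values in
$L^\infty$. By Lemma \ref{L-eq}, $\tilde\eta$ solves (\ref{lin}) with
$N=N[\tilde\eta]$.

\begin{proof}[Proof of the uniqueness part of Theorem \ref{T1}]
Let $\eta$ be the solution of Section \ref{S4} with the same data as
$\tilde\eta$. Suppose that $|\nabla\tilde\eta|_\infty\leq2C_0\epsilon$ on
$[0,T]$. By (\ref{est1}) and (\ref{N3}),
$$
[\eta-\tilde\eta]_T\leq C\epsilon\,[\eta-\tilde\eta]_T<\infty.
$$
If $\epsilon_0$ is small, it follows that $\tilde\eta=\eta$, and so
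$|\nabla\tilde\eta|_\infty\leq C_0\epsilon$, on $[0,T]$. The continuous
function $|\nabla\tilde\eta(t)|_\infty$, which is at most $C_0\epsilon$ at
$t=0$, can therefore never reach $2C_0\epsilon$. Thus $\tilde\eta=\eta$ for
all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $V_1$ be the functional in (\ref{V1}) for $\eta-\tilde\eta$, and put
$$
\Sigma=\sup_{t\geq0}V_1+\int_0^\infty\|U-\tilde U\|_*^2\,dt<\infty.
$$
From (\ref{V1}) and (\ref{N2}) we get
$\Sigma\leq CV_1(0)+C\epsilon^2\Sigma$, hence $\Sigma\leq CV_1(0)$ for small
$\epsilon_0$. The map $(p,q)\mapsto(\rho,q)$ is bi-Lipschitz near $(1,1)$,
and $|q-\tilde q|\simeq x^{-\frac1n}|r-\tilde r|$. So $V_1\simeq Z$.
\end{proof}

\begin{prop}\label{P-comp}
If data satisfying (\ref{small}) admit a weak solution, then they satisfy
(\ref{bc}) at $t=0$.
\end{prop}
\begin{proof}
By Lemma \ref{L-B}, $u_0/y$ is bounded, so $u_0(0)=0$. Let $(F,K)$ be the
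pair in the proof of Lemma \ref{L-eq}, and let $\Omega=(l/2,l)$. By
Definition \ref{def} and the first paragraph of this section, $F$, $K$ and
$u_t$ belong to $C([0,T];L^2(\Omega))$. The weak equation gives
$F_y=\rho_\infty u_t+K/y$, so $F\in C([0,T];H^1(\Omega))$. It also gives
$F(l,t)=0$ for $t>0$. Letting $t\to0$, we obtain $F(l,0)=0$.
\end{proof}

\section{Asymptotic behavior}\label{S6}
A function $g$ with values in a Banach space $Y$ tends to zero as
$t\to\infty$ if $g,g_t\in L^2(0,\infty;Y)$. By (\ref{main}), this applies to
$g=\nabla u$ with $Y=H$, and to $g=\nabla\eta$ with $Y=X$. From
(\ref{holder}), (\ref{to}) and the chain rule,
$$
|u|_\infty\leq C\|u_y\|,\qquad
\|\rho-\rho_\infty\|_X+\|\rho^\theta-\rho_\infty^\theta\|_X+|r-r_\infty|_\infty
\leq C\|\nabla\eta\|_X.
$$
Both right sides tend to zero. Together with (\ref{weights}) and
$r\simeq x^{\frac1n}$, this gives (\ref{l1}) and (\ref{l2}). The proof of
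Theorem \ref{T1} is complete. \qed

\section{Stabilization rate estimates}\label{S7}
\begin{proof}[Proof of Theorem \ref{T3}]
As $a\to0$, the four $L^2$ norms in $\Theta_a$ tend to their values at
$a=0$, by dominated convergence. For $g=f_1$ or $\Delta P$ and $a<a_0$, the
bounds $|g|\leq\epsilon$ and $|g|\leq L_0e^{-a_0t}$ give
$e^{at}|g|\leq\epsilon^{1-a/a_0}L_0^{a/a_0}$. Hence $\Theta_a\leq2\epsilon$
for some $a\in(0,a_*]$. Apply Proposition \ref{P-ex} with this $a$. By
uniqueness, it yields the solution of Theorem \ref{T1}, and (\ref{main})
says that
$$
\|U(t)\|_X+\|u_t(t)\|\leq C_0\epsilon e^{-at}\qquad(t\geq0).
$$
The theorem now follows from Lemma \ref{L-B}, (\ref{to}) and
(\ref{weights}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} H. Brezis, \textit{Functional Analysis, Sobolev Spaces and
Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CLW} M. Cheng, Z. Lin, Y. Wang, Turning point principle for the
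stability of viscous gaseous stars, arXiv:2301.07328.

\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical
spaces for barotropic viscous fluids, \textit{Arch. Ration. Mech. Anal.} 202
(2011), 427--460; arXiv:1005.0706.

\bibitem{Ho} D. Hoff, Global solutions of the Navier-Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\textit{J. Differential Equations} 120 (1995), 215--254.

\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric
hyperbolic systems, \textit{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{LXZ1} T. Luo, Z. Xin, H. Zeng, On nonlinear asymptotic stability of
the Lane-Emden solutions for the viscous gaseous star problem, \textit{Adv.
Math.} 291 (2016), 90--182; arXiv:1506.03906.

\bibitem{LXZ2} T. Luo, Z. Xin, H. Zeng, Nonlinear asymptotic stability of
the Lane-Emden solutions for the viscous gaseous star problem with
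degenerate density dependent viscosities, \textit{Comm. Math. Phys.} 347
(2016), 657--702; arXiv:1507.01069.

\bibitem{PF} M. Potier-Ferry, On the mathematical foundations of elastic
stability theory. I, \textit{Arch. Rational Mech. Anal.} 78 (1982), 55--72.

\bibitem{SZ} G. Str\"ohmer, W. Zajaczkowski, On the existence and properties
of the rotationally symmetric equilibrium state of compressible barotropic
self-gravitating fluids, \textit{Indiana Univ. Math. J.} 46 (1997),
1181--1220.

\bibitem{Th} A. C. Thompson, On certain contraction mappings in a partially
ordered vector space, \textit{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{ZF} T. Zhang, D. Fang, Global behavior of spherically symmetric
Navier-Stokes equations with density-dependent viscosity, \textit{J.
Differential Equations} 236 (2007), 293--341; arXiv:math/0701216.

\bibitem{ZD} A. A. Zlotnik, B. Ducomet, Stabilization rate and stability for
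viscous compressible barotropic symmetric flows with free boundary for a
general mass force, \textit{Sb. Math.} 196 (2005), 1745--1799.
\end{thebibliography}

\end{document}
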